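\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\Si}{\Sigma}
\newcommand{\vt}{\vartheta}
\newcommand{\e}{\epsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dive}{div}

\begin{document}

\title[A quantitative Minkowski inequality in de Sitter space]{A quantitative Minkowski inequality in de Sitter space beyond mean convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
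Scheuer proved a Minkowski inequality for compact, spacelike, mean-convex hypersurfaces in the upper branch of de Sitter space. We show that mean convexity can be replaced by a negative lower bound for the mean curvature, depending only on the dimension and the area, and that the inequality admits a remainder given by the isoperimetric deficit. The leading coefficient of the remainder is optimal, and neither a gradient bound nor closeness to a slice is assumed. For mean-convex surfaces we also remove the restriction to the upper branch.
\end{abstract}
\maketitle

\section{Introduction}

\subsection*{The main results}
This paper strengthens the conclusion and weakens the hypotheses of the Minkowski inequality in de Sitter space. For $n\geq 2$ let
\[
\bbS^{n+1}_{1}=\{y=(y^0,\vec y)\in\bbR\times\bbR^{n+1}\colon \ip yy=-(y^0)^2+|\vec y|^2=1\}.
\]
In the coordinates $y=(\sinh r,\xi\cosh r)$, $\xi\in\bbS^n$, the metric is $-dr^2+\vt^2(r)\sigma$, where $\vt=\cosh$ and $\sigma$ is the round metric. We write $S_R=\{r=R\}$ for the slices and $\bar\bbS^{n+1}_1=\{r>0\}$ for the upper branch. All hypersurfaces are smooth, compact, connected and spacelike, and hence graphs $\Si=\{r=\rho(\xi)\}$ over $\bbS^n$. Isometries are taken from the identity component of the Lorentz group.

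Let $H_1$ be the normalized mean curvature, with the sign for which $H_1=\tanh R$ on $S_R$. We call $\Si$ mean-convex if $H_1>0$. Let $|\Si|$ be the area and put
\[
\vol(\hat\Si)=\int_{\bbS^n}\int_0^{\rho}\vt^n\,dr,\qquad W_2(\Si)=\int_\Si H_1-\vol(\hat\Si).
\]
Define $\varphi$ by $\varphi(|S_R|)=W_2(S_R)$ for $R\geq0$. Scheuer \cite{Sch} proved that
\begin{equation}\label{Mink}
\int_\Si H_1\leq\vol(\hat\Si)+\varphi(|\Si|)
\end{equation}
for mean-convex $\Si\subset\bar\bbS^{n+1}_1$, with equality exactly for totally umbilic $\Si$.

If $|\Si|=|S_R|$ with $R>0$, we call $R=R(\Si)$ the area radius, put $\tau=\tanh R$, and define the Minkowski deficit and the isoperimetric deficit by
\[
\delta(\Si)=\varphi(|\Si|)-W_2(\Si),\qquad \eta(\Si)=\vol(\hat\Si)-\vol(\hat S_R).
\]
Both are invariant under isometries. The isoperimetric inequality of Lambert and Scheuer \cite{LS} gives $\eta\geq0$ if $\vol(\hat\Si)\geq0$. Throughout, $\alpha=1/(2n+4)$.

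\begin{thm}\label{main}
For every $n\geq2$ and $R>0$ there are $\beta\in(0,\tau/2)$ and $C>0$ with the following property. If $\Si\subset\bar\bbS^{n+1}_1$ has area $|S_R|$ and satisfies $H_1\geq b$ for some $b\in[-\beta,0]$, then
\begin{equation}\label{main-1}
\int_\Si H_1\leq\vol(\hat\Si)+\varphi(|\Si|)-\frac{(n-1)\tau(\tau+2b)}{3}\cdot\frac{\eta}{1+C(\eta^{\alpha}+\eta)}.
\end{equation}
For each $b$, the coefficient $(n-1)\tau(\tau+2b)/3$ cannot be increased, whatever the choice of $C$. The remainder cannot be replaced by a function of $\eta$ which tends to infinity with $\eta$, even for strictly convex $\Si$.
\end{thm}

\begin{cor}\label{stab}
Under the assumptions of Theorem \ref{main}, inequality \eqref{Mink} holds, with equality exactly for the isometric images of $S_R$. After a suitable isometry,
\[
\min\bigl\{1,\|\rho-R\|^2_{W^{1,2}(\bbS^n)}\bigr\}\leq C(n,R)\,\delta(\Si),
\]
and the exponent $2$ is optimal.
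\end{cor}

For small isoperimetric deficit we find the exact threshold for the mean curvature. It is $-\tau/2$.

\begin{thm}\label{local}
There are $\eta_0,C>0$, depending on $n$ and locally uniformly on $R>0$, such that every $\Si\subset\bbS^{n+1}_1$ with $|\Si|=|S_R|$, $0\leq\eta\leq\eta_0$ and $H_1\geq b$, where $b\in[-1,0]$, satisfies
\[
\delta\geq(n-1)\tau\Bigl(\frac{\tau+2b}{3}-C\eta^\alpha\Bigr)\eta.
\]
For each such $b$ there is a sequence of hypersurfaces in the upper branch with area $|S_R|$ and $H_1>b$, along which $\eta\to0$ and $\delta/\eta\to(n-1)\tau(\tau+2b)/3$. In particular, $H_1\geq b$ does not imply \eqref{Mink} if $b<-\tau/2$.
\end{thm}

A mean-convex hypersurface need not have an isometric image in the upper branch, see Remark \ref{example}. For surfaces we can dispense with this assumption.

\begin{thm}\label{surf}
Let $\Si\subset\bbS^3_1$ satisfy $H_1\geq0$. If $|\Si|>4\pi$, then $\eta\geq0$ and \eqref{main-1} holds with $b=0$ and $C=C(R)$. If $|\Si|\leq4\pi$, then $\int_\Si H_1\leq\vol(\hat\Si)$.
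\end{thm}

We do not determine the largest possible $\beta$ in Theorem \ref{main}, and we do not know whether Theorem \ref{surf} extends to $n\geq3$.

\subsection*{Background}

\subsubsection*{Minkowski type inequalities}
For strictly convex hypersurfaces, inequalities in de Sitter space are dual to inequalities in hyperbolic space \cite{AHL,HL}, where Wei and Zhang \cite{WZ} have recently obtained all quermassintegral comparisons for convex bodies. Hu and Li \cite{HL} conjectured higher order versions of \eqref{Mink} for $k$-convex hypersurfaces, and results for $2$-convex hypersurfaces are in \cite{Ma,Xiao}. These works compare two quantities at a time, under curvature conditions which imply mean convexity. We are not aware of an earlier version of \eqref{Mink} with a remainder, or of one in which $H_1$ may change sign.

The form of \eqref{main-1} has a classical explanation. If $\rho$ is the support function of a small Euclidean convex body, then $\vol(\hat\Si)$, $|\Si|-|\bbS^n|$ and $W_2(\Si)$ are, to leading order, multiples of its intrinsic volumes $V_1,V_2,V_3$, normalized to be $1$ on the unit ball. Then \eqref{Mink} corresponds to $V_3^2\leq V_2^3$. Minkowski's stronger quadratic inequality $V_1V_3\leq V_2^2$ corresponds to a remainder of the form $\frac{n-1}3\tau^2\eta/(1+C\eta)$. Bol \cite{Bol} identified its extremals, the cap bodies, by means of inner parallel bodies. Our extremal sequences are modelled on small caps.

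The Euclidean Minkowski inequality for nonconvex $C^1$-small perturbations of a sphere was studied by Glaudo \cite{Gl} and by Chodosh, Eichmair and Koerber \cite{CEK}. The difficulty there is a cubic term $\int\Delta w|Dw|^2$, which also appears here. In addition, our hypersurfaces may be almost null even when both deficits are small. For mean-convex surfaces in $\bbR^3$ the Minkowski inequality was settled very recently \cite{FM,LL,LW}. Our proof of Theorem \ref{surf} uses Euler characteristics of plane sections, as does Topping \cite{Top}, and a connectedness property in the spirit of Ros's two-piece property \cite{Ros}.

\subsubsection*{Curvature flows}
Besides the locally constrained flows of \cite{Sch,LS}, we use
\[
\dot x=-e^{m(t-H_1)}\nu,\qquad m\to\infty,
\]
where $\nu$ is the future directed normal. In the limit this flow enforces $H_1\geq t$ and moves only the points with $H_1=t$. It takes the place of Bol's inner parallel bodies. A shifted inverse mean curvature flow then removes the almost null regions. The a priori estimates adapt Bartnik's gradient estimate \cite{Bar} and Tso's speed estimate \cite{Tso}. The expansion near a slice goes back to Fuglede \cite{Fug}, and the passage from a local to a global stability estimate along a flow follows the scheme used in \cite{DEFFL}.

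\subsection*{Outline}
Section \ref{Geo} fixes the notation and compares hypersurfaces which are uniformly close to a slice. Sections \ref{Ev} and \ref{Apriori} treat the two new flows. Theorems \ref{main} and \ref{local} are proved in Section \ref{Proofs}, and Theorem \ref{surf} in Section \ref{Surfaces}.

\section{Geometry of de Sitter space and the deficits}\label{Geo}

Constants $c,C>0$, and the meaning of ``small'', depend only on $n$ and $R$, locally uniformly in $R>0$. We abbreviate $H=H_1$.

\subsection*{Spacelike hypersurfaces of de Sitter space}
The formulae \eqref{rho}--\eqref{var} are from \cite[Sections 2, 3]{Sch}. Let $D$ be the connection of $\sigma$. Let $\nabla$, $\Delta$, $A=(h^j_i)$ be the connection, Laplacian and shape operator of $\Si$, and let $H_2\leq H^2$ be the second normalized mean curvature. On $\Si$ put
\[
v=\sqrt{1-\vt^{-2}|D\rho|^2},\qquad z=y^0=\sinh\rho,\qquad u=\nu^0=\vt/v.
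\]
The area element is $d\mu=v\vt^n d\sigma$, and
\begin{align}
|\nabla\rho|^2&=v^{-2}-1, & \Delta\rho&=nHv^{-1}-(n+|\nabla\rho|^2)\tanh\rho,\label{rho}\\
|\nabla z|^2&=u^2-1-z^2, & \Delta z&=n(uH-z),\label{z}\\
\nabla u&=A\nabla z, & \Delta u&=n\ip{\nabla H}{\nabla z}-nzH+|A|^2u.\label{u}
\end{align}
The Minkowski identities are $\int_\Si z=\int_\Si uH$ and $\int_\Si zH=\int_\Si uH_2$. With $L=\Delta+n-|A|^2$, a variation $\dot x=f\nu$ gives
\begin{equation}\label{var}
\begin{gathered}
\partial_t\rho=f/v,\quad \partial_tu=fz+\ip{\nabla z}{\nabla f},\quad \partial_tH=\tfrac1nLf,\quad \partial_td\mu=nHf\,d\mu,\\
\partial_t\vol(\hat\Si_t)=\int_{\Si_t}f,\qquad \partial_tW_2(\Si_t)=(n-1)\int_{\Si_t}fH_2,
\end{gathered}
\end{equation}
where the derivatives are taken along normal trajectories. A Killing field has the same flux through $\Si$ as through $S_0$, namely zero. Hence $\vol(\hat\Si)$ is invariant under isometries.

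\subsection*{Two locally constrained flows}

\begin{thm}[\cite{Sch}]\label{Sflow}
Let $\Si\subset\bar\bbS^{n+1}_1$ be mean-convex. The flow $\dot x=(u-z/H)\nu$ starting from $\Si$ exists for all times and converges smoothly to a slice. It preserves area and mean convexity, does not decrease $W_2$, and stays in $\{\min\rho\leq r\leq\max\rho\}$. In particular $\delta(\Si)\geq0$ and $\min\rho\leq R(\Si)\leq\max\rho$.
\end{thm}

\begin{thm}[\cite{LS}]\label{LSflow}
For every $\Si\subset\bbS^{n+1}_1$, the flow $\dot x=(uH-z)\nu$ exists for all times and converges smoothly to a slice. It preserves the volume and does not decrease the area.
\end{thm}

In de Sitter space the second result is quickly verified. By \eqref{u} and \eqref{var},
\[
\partial_tu-\tfrac un\Delta u-H\ip{\nabla z}{\nabla u}\leq-(uH-z)^2,
\]
so $u=\vt/v$ stays bounded. The graph equation $n\vt^n\partial_t\rho=\dive_\sigma(\vt^{n-1}D\rho/v)$ is therefore quasilinear and uniformly parabolic. This gives uniform estimates of all orders, and the oscillation of $\rho$ decays by the Harnack inequality. The statements on volume and area follow from the Minkowski identities.

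\subsection*{Hypersurfaces near a slice}
Fix $R>0$ and $\tau=\tanh R$. For hypersurfaces of any area define
\begin{align*}
E(\Si)&=n\tau\bigl(\vol(\hat\Si)-\vol(\hat S_R)\bigr)-\bigl(|\Si|-|S_R|\bigr),\\
F(\Si)&=\tfrac n{n-1}\bigl(W_2(S_R)-W_2(\Si)\bigr)+\tau\bigl(|\Si|-|S_R|\bigr).
\end{align*}
If $|\Si|=|S_R|$, then $E=n\tau\eta$ and $F=\frac n{n-1}\delta$. On $\bbS^n$ put
\[
w=\int_R^\rho\frac{dr}{\vt},\qquad \zeta=1-v=1-\sqrt{1-|Dw|^2},\qquad P=(Dw,\zeta).
\]
The identity $|P|^2=2\zeta$ will allow us to treat large slopes. Let $N(\Si)=\int_{\bbS^n}(|P|^2+w^2)$, and for two hypersurfaces let
\[
B(\Si,\Si')=\frac{\vt^n(R)}2\int_{\bbS^n}(P\cdot P'-nww').
\]

\begin{lemma}
Every hypersurface satisfies
\begin{align}
E&=\int_{\bbS^n}\vt^n\zeta+n\int_{\bbS^n}\int_R^\rho\vt^n(\tau-\tanh r)\,dr,\label{E}\\
F&=\int_{\bbS^n}\vt^n\zeta\Bigl(\frac{nH+(n-2-\zeta/v)\tanh\rho}{n-1}-\tau\Bigr)\label{F}\\
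&\qquad+n\int_{\bbS^n}\int_R^\rho\vt^n(\tau-\tanh r)\tanh r\,dr.\notag
\end{align}
If $|\rho-R|\leq d$ with $d$ small, then
\begin{equation}\label{coer}
|E(\Si)-B(\Si,\Si)|\leq CdN,\qquad N\leq C\Bigl(E+\Bigl|\int_{\bbS^n}w\Bigr|^2+\Bigl|\int_{\bbS^n}w\xi\Bigr|^2\Bigr).
\end{equation}
Here the second estimate is understood with $E$ replaced by $\max\{E,0\}$ if $E<0$.
\end{lemma}

\begin{proof}
Formula \eqref{E} follows from
\begin{equation}\label{area}
|\Si|-|S_R|=\int_{\bbS^n}\Bigl(n\int_R^\rho\vt^n\tanh r\,dr-\vt^n\zeta\Bigr).
\end{equation}
Integrating \eqref{rho} over $\Si$ and using $(n-1)v+v^{-1}=n-(n-2-\zeta/v)\zeta$, we get
\[
n\int_\Si H=n\int_{\bbS^n}\vt^nH(1-\zeta)=\int_{\bbS^n}\vt^n\Bigl(\bigl(n-(n-2-\zeta/v)\zeta\bigr)\tanh\rho-nH\zeta\Bigr).
\]
Since $(\vt^n\tanh)'-\vt^n=(n-1)\vt^n\tanh^2$, this gives \eqref{F}. The inner integral in \eqref{E} equals $-\frac12\vt^n(R)w^2+O(|w|^3)$, which proves the first estimate in \eqref{coer}. The second follows because the eigenvalues of $-\Delta_\sigma$ are $0,n,2n+2,\dots$
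\end{proof}

We call $\Si$ \emph{centred} if $\int_{\bbS^n}w\xi=0$. If in addition $|\Si|=|S_R|$ and $|\rho-R|\leq d$, then \eqref{area} gives $|\int w|\leq CN$, and so $|\int w|^2\leq CdN$. For small $d$ we obtain
\begin{equation}\label{centred}
\Bigl|\int_{\bbS^n}w\Bigr|+N\leq CE.
\end{equation}

\begin{lemma}\label{centre}
If $|\rho-R|\leq d$ with $d$ small, then a boost of size at most $Cd$ makes $\Si$ centred, with $|\rho-R|\leq Cd$.
\end{lemma}

\begin{proof}
For small $p\in\bbR^{n+1}$, apply the boost which replaces $y^0$ by $\sqrt{1+|p|^2}\,y^0+p\cdot\vec y$. The new graph function is $\rho_p=R+p\cdot\xi+O(d+|p|^2)$. Hence $p\cdot\int w_p\xi>0$ for $|p|=Cd$, if $C$ is large and $d$ is small. By Brouwer's theorem, $p\mapsto\int w_p\xi$ has a zero inside this sphere.
\end{proof}

\begin{prop}\label{iso}
If $|\Si|=|S_R|$ and $\eta\geq0$ is small, then after an isometry $\Si$ is centred and
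\[
\|\rho-R\|_{W^{1,2}}^2+\|\rho-R\|_\infty^{n+2}\leq C\eta.
\]
\end{prop}

\begin{proof}
Let $d(\Si)$ be the infimum of $\|\rho-R(\Si)\|_\infty$ over all isometric images of $\Si$. Fix a small $d_0>0$. If $d(\Si)\leq d_0$, the claim follows from Lemma \ref{centre} and \eqref{centred}, because $w$ is $1$-Lipschitz and thus $\|w\|_\infty^{n+2}\leq C\int w^2$. We can choose $d_0$ and $C$ uniformly for area radii in $[R,R+1]$.

Suppose $d(\Si)>d_0$ and run the flow of Theorem \ref{LSflow}. Then $0\leq\eta(\Si_t)\leq\eta(\Si)$, $R(\Si_t)\in[R,R+1]$ and $d(\Si_t)\to0$. In every Lorentz frame, $\max\rho$ and $\min\rho$ change at a rate of at most $\max|f|$, since $v=1$ at extrema of $\rho$. Hence $d(\Si_t)$ is continuous and takes the value $d_0$. The first part gives $d_0^{n+2}\leq C\eta(\Si)$, which is impossible for small $\eta$.
\end{proof}

The next lemma is the source of the optimal coefficient.

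\begin{lemma}\label{tangent}
Let $\Si$ be centred, with $|\Si|=|S_R|$, $H\geq b\in[-1,0]$ and $|\rho-R|\leq d$, $d$ small. Let $\Si'$ satisfy $R-2d\leq\rho'\leq\rho$ and $E(\Si')\leq2E$, where $E=E(\Si)$. Put $U=\vol(\hat\Si)-\vol(\hat\Si')$. Then for all $\lambda\in[0,1]$,
\[
E-E(\Si')-n\lambda(\tau-b)U\leq(1-\lambda)^2E+Cd(E+U).
\]
\end{lemma}

\begin{proof}
We have $w\geq w'$ and $\int_{\bbS^n}\vt^{n+1}(\rho)(w-w')=(1+O(d))U$. With \eqref{centred} this gives
\begin{equation}\label{low}
\Bigl|\int w\Bigr|+\Bigl|\int w'\Bigr|+\Bigl|\int w'\xi\Bigr|\leq C\min\{d,E+U\}.
\end{equation}
Hence $N(\Si)+N(\Si')\leq C(E+U)$ by \eqref{coer}. On $\bbS^n$, equation \eqref{z} reads
\[
\dive_\sigma(\vt^nv^{-1}Dw)=n\vt^{n+1}(H-v\tanh\rho).
\]
Test it with $w-w'$ and use $v\tanh\rho-H\leq\tau-b+d$ to get
\[
\int_{\bbS^n}\vt^nv^{-1}Dw\cdot(Dw-Dw')\leq n(\tau-b)U+CdU.
\]
As a function of $Dw$, $\zeta$ is convex with gradient $v^{-1}Dw$. Since $v^{-1}=1+\zeta v^{-1}$, it follows that
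\[
v^{-1}Dw\cdot(Dw-Dw')\geq Dw\cdot(Dw-Dw')+\zeta(\zeta-\zeta')=P\cdot(P-P').
\]
Also $|\int w(w-w')|\leq CdU$. Therefore
\[
2B(\Si,\Si)-2B(\Si,\Si')\leq n(\tau-b)U+Cd(E+U).
\]
The Poincar\'e inequality for $w'-\lambda w$ and \eqref{low} give
\[
-B(\Si',\Si')+2\lambda B(\Si,\Si')-\lambda^2B(\Si,\Si)\leq Cd(E+U).
\]
Add $\lambda$ times the former inequality to the latter and use \eqref{coer}.
\end{proof}

\begin{lemma}\label{flat}
If $|\Si|=|S_R|$, $|\rho-R|\leq\e$, $\zeta\leq\e$ and $H\geq\tau-\e$ with $\e$ small, then $\delta\geq(n-1)(\tau^2-C\e)\eta$.
\end{lemma}

\begin{proof}
The boost of Lemma \ref{centre} changes $u=\nu^0$ and $\vt$ by $O(\e)$. So we may assume that $\Si$ is centred, after replacing $\e$ by $C\e$. By \eqref{E}, \eqref{F} and \eqref{centred} we have $F-\tau E\geq-C\e N\geq-C\e E$.
\end{proof}

\section{Evolution equations}\label{Ev}

We consider the past directed flows
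\begin{equation}\label{flow}
\dot x=-\Psi(t,H)\nu
\end{equation}
in the upper branch, for the two speeds
\[
\text{(I)}\quad\Psi=e^{m(t-H)},\quad m\geq1,\qquad\qquad\text{(II)}\quad\Psi=\frac1{H-\gamma},\quad 0<\gamma<1,
\]
where $H>\gamma$ in case (II). Both satisfy $\Psi_t\geq0$, $\Psi_H<0$ and $\Psi_{HH}>0$. Thus the graph function solves a parabolic equation which is concave in $D^2\rho$, and a solution exists for a short time. Put $a=-\Psi_H/n$ and $\cL=\partial_t-a\Delta$.

\begin{lemma}
Along \eqref{flow},
\begin{align}
\cL z&=-\Psi u-na(uH-z),\label{Ev-z}\\
\cL u&=-\Psi z+nazH-a|A|^2u,\label{Ev-u}\\
\cL\Psi&=\Psi_t+a(n-|A|^2)\Psi,\label{Ev-Psi}\\
\cL h^j_i&=-a(|A|^2+n)h^j_i+(naH+\Psi)h^j_kh^k_i+(naH-\Psi)\delta^j_i\label{Ev-h}\\
&\qquad-\Psi_{HH}\nabla_iH\nabla^jH.\notag
\end{align}
\end{lemma}

\begin{proof}
The first three equations follow from \eqref{z}--\eqref{var} with $f=-\Psi$ and $\nabla f=na\nabla H$. For the last one combine the identities
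\begin{align*}
\partial_th^j_i&=\nabla_i\nabla^jf-fh^j_kh^k_i+f\delta^j_i,\\
n\nabla_i\nabla^jH&=\Delta h^j_i-(|A|^2+n)h^j_i+nH(h^j_kh^k_i+\delta^j_i)
\end{align*}
from \cite[Section 3]{Sch}.
\end{proof}

\section{A priori estimates}\label{Apriori}

\subsection*{Estimates up to first order}

\begin{lemma}\label{grad}
Consider a solution of \eqref{flow} on $[t_0,t_1]$. Let $z_*>0$, $k=8n(n+1)\max\{1,z_*\}$ and
\[
\Theta>\sup\frac na\bigl(\Psi+(2n+2)a(|H|-1)_+\bigr)^2.
\]
A positive maximum of $e^{-\Theta(t-t_0)}u\,(z_*-z)_+^k$ can be attained only at $t=t_0$ or at a point with $v=1$. In case (II) one can take $\Theta=\Theta(n)$. In case (I) one can choose $\Theta$ in terms of $n$, $m$ and upper bounds for $|t|$ and $\Psi$.
\end{lemma}

\begin{proof}
Let $Z=\log u+k\log(z_*-z)$ and $K=k/(z_*-z)$. Suppose the maximum is attained at a point with $t>t_0$ and $\nabla z\neq0$. There $\cL Z\geq\Theta$. From $\nabla Z=0$ and \eqref{u} we see that $\kappa=Ku\geq8n(n+1)$ is a principal curvature. Hence
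\[
|A|^2\geq\kappa^2+\tfrac1n(nH-\kappa)^2\geq(1+\tfrac1n)\kappa^2-2H\kappa.
\]
Using \eqref{Ev-z}, \eqref{Ev-u}, $0<z<u$ and $|\nabla z|<u$, we obtain
\begin{align*}
\cL Z&=\frac{\cL u}u-K\cL z+a\bigl(1+\tfrac1k\bigr)K^2|\nabla z|^2\\
&\leq na|H|-a|A|^2+\Psi\kappa+naH\kappa+a\bigl(1+\tfrac1{2n}\bigr)\kappa^2\\
&\leq-\frac a{2n}\kappa^2+\bigl(\Psi+(2n+2)a|H|\bigr)\kappa\\
&\leq-\frac a{4n}\kappa^2+\bigl(\Psi+(2n+2)a(|H|-1)_+\bigr)\kappa<\Theta,
\end{align*}
a contradiction. In case (II), $a=\Psi^2/n$ and $(|H|-1)_+\leq1/\Psi$. In case (I), $a=m\Psi/n$ and $\Psi H^2=\Psi(t-m^{-1}\log\Psi)^2$. This gives the assertions on $\Theta$.
\end{proof}

\subsection*{Curvature estimates}

\begin{lemma}\label{cont}
If a solution of \eqref{flow} on a bounded interval $[t_0,t_1)$ stays in a compact subset of the upper branch and $\Psi$ is bounded, then it extends beyond $t_1$.
\end{lemma}

\begin{proof}
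Lemma \ref{grad} with $z_*=1+\sup z$ bounds $u$. At a spatial minimum of $\Psi/u$, equations \eqref{Ev-u} and \eqref{Ev-Psi} give $\partial_t\log(\Psi/u)\geq-na|H|$. In both cases $a|H|$ is bounded. So $\Psi$ has a positive lower bound, and $H$ stays in a compact subset of the domain of $\Psi$. By \eqref{Ev-h}, the maximum $\kappa$ of the principal curvatures satisfies $\dot\kappa\leq-c_1\kappa^3+c_2\kappa^2$ when $\kappa\geq1$, with $c_1,c_2>0$ depending on these bounds. Thus $|A|$ is bounded. The regularity theory for concave uniformly parabolic equations \cite{Kry} and Schauder estimates complete the proof.
\end{proof}

\begin{lemma}\label{sweep}
Let $\Si\subset\bar\bbS^{n+1}_1$ satisfy $H\geq b$, $b\leq0$. There are $T>0$ and $M\geq1$ such that, for all large $m$, the flow \textup{(I)} starting from $\Si$ at time $t=b$ exists on $[b,T]$, stays in a compact subset of the upper branch independent of $m$, and satisfies $\Psi\leq M$. If $|\rho-R|\leq\e^2$ on $\Si$ with $\e$ small, we can take $T=\tau-\e$, and the flow stays in $\{r\geq R-2\e^2\}$.
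\end{lemma}

\begin{proof}
We first find $r_0\in(0,\min\rho)$, $T\in(0,\tanh r_0)$, $c_0>0$ and a smooth function $G>0$ on $I=[r_0,\max\rho]$ such that, on any hypersurface,
\begin{equation}\label{super}
\tfrac1nL\bigl(G(\rho)\bigr)\leq-c_0/v\qquad\text{wherever $\rho\in I$ and $H\leq T$.}
\end{equation}
In general take $r_0=\frac12\min\rho$, $z_0=\frac12\sinh r_0$ and $G=z-z_0-\theta z^2$. Choose $\theta>0$ so small that $G>0$, $2\theta z<1$ and $\theta z^2+\frac{2\theta}n(1+z^2)\leq z_0$ on $I$. For $T\leq\theta/n$, \eqref{z} gives
\[
\tfrac1nLG\leq(1-2\theta z)(uH-z)-\tfrac{2\theta}n(u^2-1-z^2)+G\leq Tu-\tfrac{2\theta}nu^2\leq-\frac{\theta}{nv}.
\]
If $|\rho-R|\leq\e^2$, take instead $r_0=R-2\e^2$, $T=\tau-\e$ and $G(r)=1-e^{-n(r-R+3\e^2)}$. Then $G''=-nG'$ and $G\leq C\e^2G'$ on $I$. We have $H/v\leq T+v^{-1}-1$ and $|\nabla\rho|^2\geq2(v^{-1}-1)$, so \eqref{rho} gives
\[
\tfrac1nLG\leq G'\bigl(H/v-\tanh\rho-|\nabla\rho|^2\bigr)+G\leq-G'\bigl(\e-C\e^2+v^{-1}-1\bigr)\leq-\frac{\e G'}{2v}.
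\]
This proves \eqref{super}. After scaling $G$ we may assume that $G>1$ and $c_0\geq2$.

Along the flow $\max\rho$ decreases. At a minimum of $\rho$ we have $H\geq\tanh\rho$ and $v=1$. Hence, as long as $\min\rho\geq r_0$, it decreases at a rate of at most $e^{m(T-\tanh r_0)}$. For large $m$ we conclude that $\rho\in I$ up to time $T$. Initially $\Psi\leq1<G(\rho)$. At a first point with $\Psi=G(\rho)$ we would have $H<t\leq T$ and $L\Psi\leq LG$, so that
\[
0\leq\partial_t(\Psi-G)=m\Psi\bigl(1+\tfrac1nL\Psi\bigr)+G'\Psi/v\leq(G'-m)\Psi/v.
\]
This is impossible for $m>\max G'$. So $\Psi\leq\max G$, and Lemma \ref{cont} applies.
\end{proof}

When we use Lemma \ref{sweep}, $o(1)$ denotes a quantity which tends to zero uniformly as $m\to\infty$, with $\Si$ and $\e$ fixed. Since $H-t=-m^{-1}\log\Psi$, we have
\begin{equation}\label{conc}
H\geq t-\frac{\log M}m,\qquad \Psi|H-t|+\Psi|H-t|^2=o(1).
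\end{equation}
Moreover $|\Si_t|\leq\int_{\Si_t}u=\int_{\bbS^n}\vt^{n+1}$ is bounded independently of $m$.

\section{Completion of the proofs}\label{Proofs}

\subsection*{Small isoperimetric deficit}
We first remove the assumption on the slope from Lemma \ref{flat}.

\begin{prop}\label{steep}
Let $\Si\subset\bar\bbS^{n+1}_1$ satisfy $|\Si|=|S_R|$, $\max\rho-\min\rho\leq3\e^2$ and $H\geq\tau-2\e$, with $\e$ small. Then $\delta\geq(n-1)(\tau^2-C\e)\eta$.
\end{prop}

\begin{proof}
Run the flow (II) with $\gamma=\tau-3\e$ for $0\leq t\leq T=\e^2/4$. Let $r_\pm$ solve $\dot r=-1/(\tanh r-\gamma)$ with $r_+(0)=\max\rho$ and $r_-(0)=\min\rho$. By Theorem \ref{Sflow}, $|r_\pm(0)-R|\leq3\e^2$. For $|r-R|\leq\e$ we have $2\e\leq\tanh r-\gamma\leq4\e$. Hence $r_\pm$ stay in this range, and
\begin{equation}\label{barrier}
\e/16\leq r_\pm(0)-r_\pm(T)\leq\e/8,\qquad r_+-r_-\leq3e^{1/16}\e^2\leq4\e^2.
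\end{equation}
The maximum principle gives $r_-\leq\rho\leq r_+$. By \eqref{Ev-Psi}, $\cL\Psi\leq\Psi^3$, so $\Psi^{-2}\geq\e^2-2t\geq\e^2/2$. By Lemma \ref{cont} the flow exists on $[0,T]$.

Apply Lemma \ref{grad} with $z_*=\sinh r_-(0)$. The function considered there vanishes at $t=0$. So on $\Si_T$
\[
e^{-\Theta T}u\,\bigl(z_*-\sinh r_+(T)\bigr)^k\leq\vt(r_+(0))\bigl(z_*-\sinh r_-(T)\bigr)^k.
\]
By \eqref{barrier} this yields $u\leq(1+C\e)\vt(\rho)$, and thus $\zeta\leq C\e$ on $\Si_T$.

Let $\tau_t,\delta_t,\eta_t$ refer to $\Si_t$ and its own area radius. Theorem \ref{Sflow} gives $\delta_t\geq0$ and $r_-\leq R(\Si_t)\leq r_+$, so $2\e\leq\tau_t-\gamma\leq4\e$. Put
\[
Y(t)=\frac{\delta_t}{n-1}-\gamma\tau_t\eta_t.
\]
Lemma \ref{flat}, applied to $\Si_T$, shows that $Y(T)\geq-C\e\eta_T$. From the definitions, $\int_{\Si_t}(H-\tau_t)=\eta_t-\delta_t\leq\eta_t$. Applying \eqref{var} to $\Si_t$ and to the slices, we get
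\begin{gather*}
\tau_t\dot\eta_t=\int_{\Si_t}\frac{H-\tau_t}{H-\gamma}\leq\int_{\Si_t}\frac{H-\tau_t}{\tau_t-\gamma}\leq\frac{\eta_t}{2\e},\\
\frac{\dot\delta_t}{n-1}-\gamma\tau_t\dot\eta_t=\int_{\Si_t}\frac{H_2-\tau_tH-\gamma(H-\tau_t)}{H-\gamma}\leq\int_{\Si_t}(H-\tau_t)\leq\eta_t.
\end{gather*}
Also $|\dot\tau_t|\leq C\int_{\Si_t}H\Psi\leq C/\e$. Therefore $\eta_t\leq2\eta(\Si)$ on $[0,T]$ and $\dot Y\leq C\eta(\Si)/\e$. We conclude that $Y(0)\geq-C\e\eta(\Si)$, which is the claim.
\end{proof}

\begin{proof}[Proof of the inequality in Theorem \ref{local}]
By Proposition \ref{iso} we may assume that $\eta>0$, that $\Si$ is centred, and that $|\rho-R|\leq d=\e^2$ with $\e=C\eta^\alpha$. Write $E=E(\Si)$ and $F=F(\Si)$. Run the flow of Lemma \ref{sweep} on $[b,T]$ with $T=\tau-\e$. Put $U_t=\vol(\hat\Si)-\vol(\hat\Si_t)$, $E_t=E(\Si_t)$ and $F_t=F(\Si_t)$, where $R$ is now kept fixed. Then $\dot U_t=\int_{\Si_t}\Psi$. By \eqref{var}, \eqref{conc} and $H_2\leq H^2$,
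\begin{equation}\label{rates}
\begin{gathered}
\dot E_t=-n(\tau-t)\dot U_t+o(1),\qquad \partial_t|\Si_t|=-nt\dot U_t+o(1),\\
\dot F_t-\tau\dot E_t=n\int_{\Si_t}\Psi(H_2-2\tau H+\tau^2)\leq n(\tau-t)^2\dot U_t+o(1).
\end{gathered}
\end{equation}
We take $m$ so large that the terms $o(1)$ below are negligible compared with $\e E$. In particular $E_t\leq2E$.

Consider first $\Si_T$. It is mean-convex by \eqref{conc}, so its area radius $R'$ lies in $[R-2d,R+d]$. By \eqref{rates} also $|R-R'|\leq CU_T+o(1)$. Both $E(S_{R'})$ and $F(S_{R'})$ are $O(|R-R'|^2)$ by \eqref{E} and \eqref{F}. Hence
\begin{equation}\label{end}
\bigl|E_T-n\tau\eta(\Si_T)\bigr|+\bigl|F_T-\tfrac n{n-1}\delta(\Si_T)\bigr|\leq CdU_T+o(1).
\end{equation}
Since $\eta(\Si_T)\geq0$, we get
\[
n\e U_T\leq E-E_T+o(1)\leq E+CdU_T+o(1).
\]
It follows that $dU_T\leq\e E$, and then $\eta(\Si_T)\leq CE$. By \eqref{conc}, Proposition \ref{steep} applies to $\Si_T$ with $R'$ in place of $R$. Together with \eqref{end} it yields
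\begin{equation}\label{end2}
F_T-\tau E_T\geq-C\e E.
\end{equation}

Next let $s\in[b,\tau]$. Apply Lemma \ref{tangent} with $\Si'=\Si_{\min\{s,T\}}$ and $\lambda=(\tau-s)/(\tau-b)$. In view of \eqref{rates} it says that
\[
n\int_b^T(s-t)_+\dot U_t\,dt\leq\Bigl(\frac{s-b}{\tau-b}\Bigr)^2E+C\e E.
\]
Integration over $s\in[b,\tau]$ gives
\[
n\int_b^T(\tau-t)^2\dot U_t\,dt\leq\frac23(\tau-b)E+C\e E.
\]
With \eqref{rates} and \eqref{end2} we obtain $F\geq\bigl(\tau-\frac23(\tau-b)-C\e\bigr)E$, as asserted.
\end{proof}

\subsection*{Arbitrary isoperimetric deficit}
Negative mean curvature can be removed at a cost which does not depend on the height, the slope or the volume of $\Si$.

\begin{prop}\label{remove}
Let $\Si\subset\bar\bbS^{n+1}_1$ satisfy $H\geq b$, $b\leq0$, and let $\e>0$. There is a smooth path $\Si_t$ in the upper branch from $\Si$ to a mean-convex hypersurface, along which $H\geq b-\e$ and
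\[
|\Si|-\e\leq|\Si_t|\leq e^{n|b|}|\Si|+\e,\qquad W_2(\Si_t)\geq W_2(\Si)-(n-1)b^2e^{n|b|}|\Si|-\e.
\]
\end{prop}

\begin{proof}
Run the flow of Lemma \ref{sweep} until the time $(1+\log M)/m=o(1)$, when $H>0$ by \eqref{conc}. As before,
\begin{equation}\label{rates2}
\partial_t|\Si_t|=-nt\int_{\Si_t}\Psi+o(1),\qquad \partial_tW_2\geq-(n-1)t^2\int_{\Si_t}\Psi+o(1).
\end{equation}
The positive times contribute only $o(1)$, so let $t\leq0$. Since $z>0$ and $Lz\leq nuH$, integration by parts (Picone's identity) gives
\[
\frac1n\int_{\Si_t}\Psi L\Psi=\frac1n\int_{\Si_t}\Bigl(\Psi^2\frac{Lz}z-z^2\Bigl|\nabla\frac\Psi z\Bigr|^2\Bigr)\leq\int_{\Si_t}\Psi^2H\frac uz\leq t\int_{\Si_t}\Psi^2+o(1).
\]
In the last step we used \eqref{conc}, the bound for $\int_{\Si_t}u$, and $u>z$. Consequently
\[
\frac1m\partial_t\int_{\Si_t}\Psi=\int_{\Si_t}\Bigl(\Psi+\frac1n\Psi L\Psi-\frac nmH\Psi^2\Bigr)\leq\int_{\Si_t}\bigl(\Psi-|t|\Psi^2\bigr)+o(1).
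\]
Multiply by $|t|$ and integrate over $[b,s]$, $s\leq0$. The left-hand side becomes $o(1)$ after an integration by parts. Since $|t|\Psi-t^2\Psi^2\leq1-|t|\Psi$, we obtain
\[
\int_b^s|t|\int_{\Si_t}\Psi\,dt\leq\int_b^s|\Si_t|\,dt+o(1).
\]
Now \eqref{rates2} and Gronwall's lemma give the bounds for the area, and then the bound for $W_2$, if $m$ is large.
\end{proof}

\begin{proof}[Proof of \eqref{main-1} and of the estimate in Corollary \ref{stab}]
Put $b_0=-\frac14\tanh(R/2)$. Choose $\eta_0$ so that Proposition \ref{iso} and the inequality of Theorem \ref{local} hold for all area radii $R'\in[R/2,2R]$, with $C\eta_0^\alpha\leq\frac1{12}\tanh R'$. Then there is $c_1=c_1(n,R)>0$ such that
\begin{equation}\label{gap}
\delta(\Si')\geq2c_1\quad\text{whenever}\quad R(\Si')\in[R/2,2R],\quad H\geq b_0\text{ on }\Si',\quad\eta(\Si')=\eta_0.
\end{equation}
Let $\beta\leq|b_0|/2$. If $\eta(\Si)\leq\eta_0$, then \eqref{main-1} follows from Theorem \ref{local}, because $1-x\geq1/(1+2x)$ for $0\leq x\leq\frac12$.

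Let $\eta(\Si)>\eta_0$. Deform $\Si$ first by Proposition \ref{remove} and then by the flow of Theorem \ref{Sflow}. If $\beta$ and $\e$ are small, depending only on $n$ and $R$, then along the whole path $H\geq b_0$, the area radius lies in $[R/2,2R]$, and $\delta\leq\delta(\Si)+c_1$. The deficit $\eta$ is continuous and tends to zero, so it takes the value $\eta_0$. By \eqref{gap}, $\delta(\Si)\geq c_1$. This proves \eqref{main-1} for large $C$, since the remainder is at most $(n-1)/C$.

In particular $\delta\geq c\min\{\eta,\eta_0\}$. With Proposition \ref{iso} this gives the estimate and the equality case in Corollary \ref{stab}.
\end{proof}

\subsection*{Optimality}
Let $b\in[-1,0]$ and $0<\lambda<\tau-b$. Let $\chi\colon[0,\infty)\to[0,1]$ be smooth and non-increasing, with $\chi=1$ near $0$ and $\chi=0$ on $[1,\infty)$. Define a radial function $\psi\in C_c^\infty(\bbR^n)$ by $\psi'(s)=-\lambda s\chi(s)$. Then $\Delta\psi=-\lambda(n\chi+s\chi')\geq-n\lambda$. In normal coordinates $x$ on $S_R$, for small $\ell>0$, put
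\[
\rho=R+c_\ell+\ell^2\psi(x/\ell),
\]
where the constant $c_\ell=O(\ell^{n+2})$ is chosen so that the area is $|S_R|$. Then $H=\tau+\frac1n(\Delta\psi)(x/\ell)+O(\ell)>b$. By \eqref{E} and \eqref{F}, as $\ell\to0$,
\[
\frac{E}{\ell^{n+2}}\to\frac12\int_{\bbR^n}|D\psi|^2,\qquad \frac{F}{\ell^{n+2}}\to\frac12\int_{\bbR^n}\Bigl(\tau+\frac{\Delta\psi}{n-1}\Bigr)|D\psi|^2.
\]
Since $\int_0^1(n\chi+s\chi')\chi^2s^{n+1}ds=\frac23(n-1)\int_0^1\chi^3s^{n+1}ds$, we find
\[
\frac{\delta}{(n-1)\tau\eta}=\frac FE\to\tau-\frac{2\lambda}3\,\frac{\int_0^1\chi^3s^{n+1}ds}{\int_0^1\chi^2s^{n+1}ds}.
\]
As $\chi\to1$ on $[0,1)$ and $\lambda\to\tau-b$, the right-hand side tends to $(\tau+2b)/3$. A diagonal sequence completes the proof of Theorem \ref{local} and shows that the coefficient in \eqref{main-1} is optimal. For these examples $\delta\leq C\eta$, while \eqref{coer} gives $\eta\leq C\|\rho-R\|_{W^{1,2}}^2$ in every frame in which this norm is small. So the exponent in Corollary \ref{stab} is optimal as well.

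For the last assertion of Theorem \ref{main} write $\phi=\tanh\rho$. From $y=\vt(\rho)(\phi,\xi)$ one computes
\[
v^2=\vt^2(1-\phi^2-|D\phi|^2),\qquad h_{ij}=\vt u\,(D_iD_j\phi+\phi\sigma_{ij}).
\]
Take $\phi=(p^2\xi_1^2+q^2(1-\xi_1^2))^{1/2}$ with $0<q\leq p<1$ and $p>\tau$. This is the support function of an ellipsoid in the open unit ball, so $\Si$ is spacelike and strictly convex. Applying \eqref{var} to the family $s\phi$, $0\leq s\leq1$, we see that $W_2(\Si)\geq0$. For $q=p$ the area exceeds $|S_R|$. As $q\to0$ it tends to the area of the totally geodesic sphere $\{\tanh r=p\xi_1\}$, which is $|\bbS^n|$. So we can choose $q$ with $|\Si|=|S_R|$, and then $\delta\leq\varphi(|S_R|)$. On the other hand $\phi\geq p|\xi_1|$ and $\int_{\bbS^n}(1-\xi_1^2)^{-n/2}=\infty$, so $\eta\to\infty$ as $p\to1$. This completes the proof of Theorem \ref{main}.\qed

\section{Surfaces outside the upper branch}\label{Surfaces}

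\begin{lemma}\label{two}
Let $\Si\subset\bbS^{n+1}_1$ satisfy $H\geq0$, and let $0$ be a regular value of $\rho$. Then $\{\rho>0\}\subset\bbS^n$ is non-empty and connected.
\end{lemma}

\begin{proof}
The set is non-empty because $\int_\Si z=\int_\Si uH\geq0$ and $\rho\not\equiv0$. Suppose that it has more than one component. We claim that each component $\Omega$ has first Dirichlet eigenvalue $\lambda_1(\Omega)\leq n$. Given this, a suitable non-trivial combination of two first eigenfunctions, extended by zero, has mean zero and Rayleigh quotient at most $n$. It is therefore a linear function. But it vanishes on the non-empty open set $\{\rho<0\}$, a contradiction.

If $\lambda_1(\Omega)>n$, the first eigenfunction $\psi$ of a slightly larger domain satisfies $\psi>0$ and $\Delta_\sigma\psi+n\psi<0$ on $\bar\Omega$. Let $\Si_\Omega$ be the part of $\Si$ over $\Omega$ and consider
\[
Q(y,\xi)=\frac{\vec y\cdot\xi-1}{y^0\psi(\xi)},\qquad(y,\xi)\in\Si_\Omega\times\bar\Omega.
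\]
It is positive if $y$ lies over $\xi$. It is at most $(\cosh\rho-1)/(\psi\sinh\rho)$, which tends to zero as $y\to\partial\Si_\Omega$. For $\xi\in\partial\Omega$ we have $Q\leq0$. Indeed, the function $\int_0^\rho dr/\vt=\arccos(1/\cosh\rho)$ on $\Omega$ has gradient less than $1$ and vanishes on $\partial\Omega$. So it is at most the distance to $\xi$, which means $\vec y\cdot\xi\leq1$.

Thus $Q$ has a positive interior maximum, and after scaling $\psi$ this maximum is $1$. With $X(\xi)=(\psi(\xi),\xi)$, the function $\ip y{X(\xi)}$ then attains the maximum $1$ at the same point. There $X$ is orthogonal to $T_y\Si$ and $\ip XX=1-\psi^2$, so $X=y\pm\psi\nu$. The plus sign would give $y^0=\psi(1-u)\leq0$. Hence $X=y-\psi\nu$.

Let $(e_i)$ be an orthonormal basis of $T_\xi\bbS^n$ and $X_i=(\psi_i,e_i)$. At the maximum $\ip y{X_i}=0$, so $\ip X{X_i}=-\psi\psi_i$ implies $\ip\nu{X_i}=\psi_i$. The vectors $V_i=X_i+\psi_i\nu$ are therefore tangent to $\Si$, and $\ip{V_i}{V_j}=\ip{V_i}{X_j}=\delta_{ij}$. Sum the second derivatives of $\ip yX$ in the directions $(V_i,e_i)$ and use $\Delta y=nH\nu-ny$. This gives
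\[
0\geq\ip{\Delta y}X+2n+\ip y{\Delta_\sigma X}=nH\psi-y^0(\Delta_\sigma\psi+n\psi)>0,
\]
which proves the claim.
\end{proof}

A point $p$ of $\bbH^3=\{\ip pp=-1,\ p^0>0\}$ determines the totally geodesic sphere $\Pi_p=p^\perp\cap\bbS^3_1$. Let
\[
K_\Si=\{p\in\bbH^3\colon\ip yp<0\text{ for all }y\in\Si\}.
\]
This set is non-empty exactly if $\Si$ has an isometric image in the upper branch.

\begin{prop}\label{core}
If $\Si\subset\bbS^3_1$ satisfies $H\geq0$, then $W_2(\Si)\leq\vol_{\bbH^3}(K_\Si)$.
\end{prop}

\begin{proof}
Fix $r_1>\max|\rho|$. Linear interpolation in the conformal time $\int dr/\vt$ foliates the region between $\Si$ and $S_{r_1}$ by spacelike surfaces $\Si_s$, $0\leq s\leq1$. We parametrize them so that $\partial_sy=f\nu$ with $f>0$. Since $\partial_i\nu=h^j_i\partial_jy$ and $\ip{\partial_s\nu}y=f$, the Gauss map $\nu\colon[0,1]\times\bbS^2\to\bbH^3$ has Jacobian $fH_2$. By \eqref{var} and the area formula,
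\[
W_2(S_{r_1})-W_2(\Si)=\int_{\bbH^3}\sum_{\nu=p}\operatorname{sgn}H_2\,dp.
\]
For almost every $p$, the sphere $\Pi_p$ is transversal to $\Si$ and $S_{r_1}$, and $p$ is a regular value of $\nu$. The points with $\nu=p$ are then the critical points of $s$ on $\Pi_p$, and the Hessian there is $-h_{ij}/f$. Let $\Pi_p^+(\Si)$ be the part of $\Pi_p$ in the closed future of $\Si$. Since boundary circles have Euler characteristic zero, Morse theory shows that the sum equals $\chi(\Pi_p^+(\Si))-\chi(\Pi_p^+(S_{r_1}))$.

The set $\Pi_p^+(S_{r_1})$ is empty if $p$ lies in the ball of radius $r_1$ about $(1,0)$, and it is a disc if $p$ lies outside. This ball has volume $4\pi\int_0^{r_1}\sinh^2r\,dr=W_2(S_{r_1})$. Hence
\[
W_2(\Si)=\int_{\bbH^3}\bigl(1-\chi(\Pi_p^+(\Si))\bigr)\,dp.
\]
After an isometry taking $\Pi_p$ to $S_0$, we have $\Pi_p^+(\Si)=\{\rho\leq0\}$. By Lemma \ref{two} its complement in $\bbS^2$ is non-empty and connected, so it is a disjoint union of discs. Thus the integrand is $1$ for $p\in K_\Si$ and non-positive otherwise.
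\end{proof}

\begin{proof}[Proof of Theorem \ref{surf}]
If $K_\Si=\emptyset$, then $W_2(\Si)\leq0$ by Proposition \ref{core}. In particular $\vol(\hat\Si)\geq0$. If $|\Si|>4\pi$, it follows that $\eta\geq0$ and $\delta\geq\varphi(|S_R|)>0$, which gives \eqref{main-1} for large $C$.

If $K_\Si\neq\emptyset$, we may assume that $\Si$ lies in the upper branch. For $|\Si|>4\pi$ apply Theorem \ref{main}. For $|\Si|\leq4\pi$, Proposition \ref{remove} with $b=0$ and Theorem \ref{Sflow} give $W_2(\Si)\leq\varphi(4\pi+\e)+\e$ for every $\e>0$. Since $\varphi(4\pi)=0$, the proof is complete.
\end{proof}

\begin{rem}\label{example}
The case $K_\Si=\emptyset$, $|\Si|>4\pi$ does occur. On $\bbS^2$ let $\psi=\frac76-\xi_1^2-\frac13\xi_1^4$. Then $\Delta_\sigma\psi+2\psi=\frac13+6\xi_1^4>0$ and $\int\psi(\Delta_\sigma\psi+2\psi)>0$. So for small $\e>0$ the graph of $\rho=\e\psi$ is mean-convex and has area greater than $4\pi$. Since $\psi=-\frac16$ at $\xi_1=\pm1$, the sum of the two points of $\Si$ over these poles is past directed and timelike. Hence $K_\Si=\emptyset$.
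\end{rem}

\begin{thebibliography}{99}

\bibitem{AHL} B. Andrews, Y. Hu and H. Li, \emph{Harmonic mean curvature flow and geometric inequalities}, Adv. Math. \textbf{375} (2020), 107393.

\bibitem{Bar} R. Bartnik, \emph{Regularity of variational maximal surfaces}, Acta Math. \textbf{161} (1988), 145--181.

\bibitem{Bol} G. Bol, \emph{Beweis einer Vermutung von H. Minkowski}, Abh. Math. Sem. Univ. Hamburg \textbf{15} (1943), 37--56.

\bibitem{CEK} O. Chodosh, M. Eichmair and T. Koerber, \emph{On the Minkowski inequality near the sphere}, Int. Math. Res. Not. IMRN (2026), no. 13, rnag142.

\bibitem{DEFFL} J. Dolbeault, M. J. Esteban, A. Figalli, R. L. Frank and M. Loss, \emph{Sharp stability for Sobolev and log-Sobolev inequalities, with optimal dimensional dependence}, arXiv:2209.08651.

\bibitem{FM} M. Fogagnolo and L. Mazzieri, \emph{A sharp total mean curvature inequality in $\bbR^3$}, arXiv:2612.06586.

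\bibitem{Fug} B. Fuglede, \emph{Stability in the isoperimetric problem for convex or nearly spherical domains in $\bbR^n$}, Trans. Amer. Math. Soc. \textbf{314} (1989), 619--638.

\bibitem{Gl} F. Glaudo, \emph{Minkowski inequality for nearly spherical domains}, Adv. Math. \textbf{408} (2022), 108595.

\bibitem{HL} Y. Hu and H. Li, \emph{Blaschke--Santal\'o type inequalities and quermassintegral inequalities in space forms}, Adv. Math. \textbf{413} (2023), 108826.

\bibitem{Kry} N. V. Krylov, \emph{Nonlinear elliptic and parabolic equations of the second order}, Reidel, Dordrecht, 1987.

\bibitem{LS} B. Lambert and J. Scheuer, \emph{Isoperimetric problems for spacelike domains in generalized Robertson--Walker spaces}, J. Evol. Equ. \textbf{21} (2021), 377--389.

\bibitem{LL} J. Li and X. Li, \emph{Minkowski inequality for surfaces}, arXiv:2612.06212.

\bibitem{LW} T. Luo and Y. Wei, \emph{Mean width and the Minkowski inequality for closed embedded surfaces}, arXiv:2612.11337.

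\bibitem{Ma} K. Ma, \emph{A locally constrained inverse Hessian quotient flow in de Sitter space}, arXiv:2507.11149.

\bibitem{Ros} A. Ros, \emph{A two-piece property for compact minimal surfaces in a three-sphere}, Indiana Univ. Math. J. \textbf{44} (1995), 841--849.

\bibitem{Sch} J. Scheuer, \emph{The Minkowski inequality in de Sitter space}, Pacific J. Math. \textbf{314} (2021), 425--449; arXiv:1909.06837.

\bibitem{Top} P. M. Topping, \emph{Sharp diameter estimates via integral geometry}, arXiv:2610.34367.

\bibitem{Tso} K. Tso, \emph{Deforming a hypersurface by its Gauss--Kronecker curvature}, Comm. Pure Appl. Math. \textbf{38} (1985), 867--882.

\bibitem{WZ} Y. Wei and X. Zhang, \emph{Alexandrov--Fenchel inequalities for convex bodies in hyperbolic space}, arXiv:2611.41083.

\bibitem{Xiao} L. Xiao, \emph{An isoperimetric type inequality in de Sitter space}, arXiv:2503.23198.

\end{thebibliography}
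\end{document}
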